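\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb R}
\def\n{\vec n}
\def\Om{\Omega}
\def\Ob{\overline\Omega}
\def\om{\omega}
\def\a{\alpha}
\def\b{\beta}
\def\ve{\varepsilon}
\def\si{\sigma}
\def\pl{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\E{\mathcal E}
\def\V{\mathcal V}
\def\H{\mathcal H}
\def\U{\mathcal U}
\def\RR{\mathcal R}
\def\T{\mathcal T}
\def\f{\mathbf f}
\def\id{\mathrm{id}}
\def\SO{\mathrm{SO}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Exact Isometries of Hyperbolic Surfaces\\ and Asymptotic Theories for Thin Shells}
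\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract}\quad We solve the linear strain equation on every simply connected Lipschitz region of a negatively curved $C^{2,1}$ surface, with no noncharacteristic assumption. On such a region every $W^{2,2}$ infinitesimal isometry is shown to be the velocity of a family of exact isometries. This yields recovery sequences for thin shells with energy of order $h^\b$, for all $\b>2$, at the fixed regularity $C^{2,1}$. Earlier results required special regions and a regularity that grows without bound as $\b\downarrow2$. The theorems extend to multiply connected regions that trap no asymptotic curve, provided that they have genus zero and at most three boundary curves, or lie on a smooth surface and carry no self-stress. On smooth surfaces, non-trapping and the absence of self-stresses are also necessary for Lipschitz solvability, up to an arbitrarily small shrinking of the region.
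\end{quote}

\section{Introduction and main results}

Let $M\subset\R^3$ be a connected oriented surface without boundary, of class $C^{2,1}$ at least. Denote its unit normal by $\n$, its metric by $g$, its connection by $D$, and its second fundamental form by $\Pi(\a,\b)=\<\nabla_\a\n,\b\>$. The Gaussian curvature $\kappa$ is negative throughout. A {\it region} is a connected open set $\Om\Subset M$ with Lipschitz boundary. For a symmetric tensor field $U$ and a displacement $y=W+w\n$ with $W$ tangent, the linear strain equation is
\begin{equation}\label{strain}
\sym\nabla y:=\sym DW+w\Pi=U\quad\text{in }\Om .
\end{equation}
The space of {\it infinitesimal isometries} is $\V=\{V\in W^{2,2}(\Om,\R^3):\sym\nabla V=0\}$. An {\it exact isometry} is a map $u:\Om\to\R^3$ with $\nabla^Tu\nabla u=g$.

To derive the theory of shells of thickness $h$ and energy $h^\b$, $2<\b<4$, one has to correct $\id+\ve V$, $V\in\V$, to a map that is very nearly isometric. Lewicka, Mora and Pakzad \cite{LMP2} did this for elliptic surfaces, and Hornung, Lewicka and Pakzad \cite{HLP} for developable ones. The hyperbolic case is due to Yao \cite{Y1}, whose paper is our starting point. It treats {\it noncharacteristic} regions: rectangles swept out by nowhere asymptotic curves, with further conditions on two sides. On such a region of class $C^{2m+1,1}$, $m\ge2$, it corrects $\id+\ve V$ up to a metric error $O(\ve^{m+1})$ and obtains the $\Gamma$-limit for $2+2/m<\b<4$. Yao expects there that more general regions can be handled. Later, $L^2$ solvability and rigidity were obtained for further noncharacteristic rectangles and annuli \cite{Y2}. Chen and Yao studied density and matching on certain surfaces whose curvature degenerates or changes sign \cite{CY1,CY2}, and the membrane limit of clamped minimal or ruled hyperbolic shells \cite{CY3}.

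Here the noncharacteristic assumption is removed, the metric error is reduced to zero, and the regularity is lowered to $C^{2,1}$ for all $\b>2$.

\begin{dfn}
A region $\Om$ is {\rm non-trapping} if every asymptotic curve through a point of $\Ob$ leaves $\Ob$ in both directions. A {\rm self-stress} is a symmetric tensor field $S\in L^2(\Om)$, $S\neq0$, with $\int_\Om\<S,\sym\nabla y\>=0$ for all $y\in W^{1,2}(\Om,\R^3)$. A non-trapping region is {\rm admissible} if one of the following holds.

{\rm(A)} $\Om$ is contained in a region of genus zero with at most three boundary curves.

{\rm(B)} $M$ is of class $C^\infty$ and $\Om$ has no self-stress.
\end{dfn}

\begin{pro}\label{p:ex}
{\rm(i)} Every simply connected region is admissible.

{\rm(ii)} If $M$ is real analytic, every non-trapping region is admissible.
\end{pro}

By (i), the regions of \cite{Y1} are admissible. So is the annulus $0<a<|\zeta|<b$ on the graph of ${\rm Re}\,\zeta^3$, $\zeta\in\mathbb C$, which is given in \cite{Y1} as a region that is not noncharacteristic. Indeed, its asymptotic curves are straight lines in the local variable $\zeta^{3/2}$, so they all leave the annulus.

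We write $C^{l,1}=W^{l+1,\infty}$.

\begin{thm}\label{t:solv}
Let $M$ be of class $C^{m+2,1}$, $m\ge0$, let $\Om$ be admissible, and let $2\le p\le\infty$. For each $U\in W^{m+2,p}(\Om)$, equation \eqref{strain} has a solution with
\[
\|W\|_{W^{m+2,p}}+\|w\|_{W^{m+1,p}}\le C\|U\|_{W^{m+2,p}} .
\]
\end{thm}

In particular the linear strains are dense in $L^2$, so $\Om$ is approximately robust in the sense of \cite{LMP1}.

\begin{thm}\label{t:dens}
Let $M$ be of class $C^{m+2,1}$, $m\ge0$, and let $\Om$ be any non-trapping region. Then $\V\cap C^{m+1,1}(\Om,\R^3)$ is dense in $\V$ for the $W^{2,2}$ norm.
\end{thm}

The central result is the following exact matching property.

\begin{thm}\label{t:match}
Let $M$ be of class $C^{2,1}$, let $\Om$ be admissible, and let $V\in\V$. For small $\ve>0$ there are exact isometries $u_\ve\in C^{1,1}(\Om,\R^3)$ such that, as $\ve\to0$,
\[
u_\ve\to\id\ \text{ in }C^{1,1},\qquad \ve^{-1}(u_\ve-\id)\to V\ \text{ in }W^{2,2}.
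\]
If $V\in C^{2,1}$, one can take $u_\ve=\id+\ve V+\ve^2w_\ve$ with $w_\ve$ bounded in $C^{1,1}$.
\end{thm}

On smooth surfaces, admissibility essentially characterizes solvability without loss of derivatives in $W$.

\begin{thm}\label{t:sharp}
Let $M$ be of class $C^\infty$.

{\rm(i)} If $\Om$ is admissible, $m\ge1$, $2\le p\le\infty$ and $U\in W^{m,p}(\Om)$, then \eqref{strain} has a solution with $\|W\|_{W^{m,p}}+\|w\|_{W^{m-1,p}}\le C\|U\|_{W^{m,p}}$.

{\rm(ii)} Conversely, suppose that for every $U\in C^{0,1}(\Om)$ equation \eqref{strain} has a solution with $W\in C^{0,1}$ and $w\in L^\infty$. Then $\Om$ has no self-stress and contains no closed asymptotic curve, and the asymptotic arcs in $\Om$ have bounded length. Hence every region $\Om'\Subset\Om$ is admissible.
\end{thm}

\noindent{\bf Application to elasticity of thin shells.}\quad
Put $\Om_h=\{x+t\n(x):x\in\Om,\ |t|<h/2\}$ for $0<h\le h_0$, with $h_0$ small, and
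\[
E_h(u)=\frac1h\int_{\Om_h}\mathcal W(\nabla u),\qquad u\in W^{1,2}(\Om_h,\R^3).
\]
The density $\mathcal W$ is $C^2$ near $\SO(3)$, vanishes on $\SO(3)$, and satisfies $\mathcal W(RF)=\mathcal W(F)\ge c\dist^2(F,\SO(3))$ for $R\in\SO(3)$. Let $\mathcal Q_3(F)=D^2\mathcal W(I)(F,F)$ and $\mathcal Q_2(x,G)=\min\{\mathcal Q_3(F):F_{\tan}=G\}$. Each $V\in\V$ has a rotation field $A\in W^{1,2}(\Om,\R^3)$, defined by $\nabla_\a V=A\times\a$. Set
\[
\dot\Pi_V(\a,\b)=\<\nabla_\a A\times\n,\b\>,\qquad
\mathcal I(V)=\frac1{24}\int_\Om\mathcal Q_2(x,\dot\Pi_V).
\]
If $A$ is read as a skew matrix, then $\dot\Pi_V=(\nabla(A\n)-A\nabla\n)_{\tan}$. Compactness and the lower bound are known; see also \cite[Section 1]{Y1}.

\begin{thm}[\cite{LMP1,LMP2}]\label{t:LMP}
Let $e_h/h^\b$ have a finite positive limit, where $2<\b\le4$, and let $E_h(u_h)\le Ce_h$. There are $Q_h\in\SO(3)$ and $c_h\in\R^3$ such that, along a subsequence, the maps $y_h(x+t\n)=Q_hu_h(x+\frac h{h_0}t\n)-c_h$ have the following properties.

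{\rm(i)} They converge in $W^{1,2}(\Om_{h_0})$ to the projection $x+t\n\mapsto x$.

{\rm(ii)} $\frac{h}{h_0\sqrt{e_h}}\int_{-h_0/2}^{h_0/2}[y_h(x+t\n)-x]\,dt$ converges in $W^{1,2}(\Om)$ to some $V\in\V$.

{\rm(iii)} $\liminf E_h(u_h)/e_h\ge\mathcal I(V)$.
\end{thm}

\begin{thm}\label{t:gamma}
Let $M$ be of class $C^{2,1}$ and let $\Om$ be admissible, for instance simply connected. Let $e_h>0$ and $e_h/h^2\to0$. For every $V\in\V$ there are $u_h\in W^{1,2}(\Om_h,\R^3)$ which satisfy {\rm(i)} and {\rm(ii)} with this $V$, $Q_h=I$ and $c_h=0$, and for which
\[
\lim_{h\to0}E_h(u_h)/e_h=\mathcal I(V).
\]
Thus $\mathcal I$ is the $\Gamma$-limit for every $\b\in(2,4]$.
\end{thm}

\begin{rem}
We make no claim about the $\Gamma$-limit on trapping regions, and we do not know whether a non-trapping region can carry a self-stress.
\end{rem}

Several ingredients are classical. Non-trapping is the condition of Duistermaat and H\"ormander \cite{DH} for semiglobal solvability of smooth equations of real principal type. The use of the asymptotic directions as Riemann invariants of the Gauss--Codazzi system goes back to Rozhdestvenskii and Poznyak \cite{Po,HH}. The absence of gradient blow-up for such linearly degenerate systems is discussed in \cite{RY}, and $L^\infty$ bounds are used to construct $C^{1,1}$ immersions of particular metrics in \cite{CSW,Li}. Fredholm theory and unique continuation are applied to strain equations in \cite{CY4}. Our additions are a right inverse whose bounds depend on the characteristic fields only through their size and their bracket, an index argument that removes its cokernel, and a fixed point scheme built on these two facts.

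Section 2 writes the linear and nonlinear equations as first order systems in normal form. Section 3 studies such systems on non-trapping regions. Section 4 applies the results to construct exact isometries, and Section 5 proves the statements above.

\section{Linear Strain Equations and Gauss--Codazzi Equations}

Let $M$ be of class $C^{m+2,1}$. We give it a $C^\infty$ structure in which the position vector $x$ is $C^{m+2,1}$; ``smooth'' refers to this structure. Vectors are identified with $1$-forms, and symmetric tensors with endomorphisms, by means of $g$. Let $\E$ be the area form, $k=\sqrt{-\kappa}$, $Q\a=\a\times\n$, and $Q^*S=S(Q\cdot,Q\cdot)$. Thus $Q^*S$ is the cofactor of a symmetric tensor $S$, and the Codazzi equation reads $\dv Q^*\Pi=0$. Since $\kappa<0$, locally
\begin{equation}\label{X}
Q^*\Pi=X_1\otimes X_2+X_2\otimes X_1,\qquad |X_1|=|X_2|,\qquad \E(X_1,X_2)=k .
\end{equation}
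The fields $X_i\in W^{m+1,\infty}$ span the asymptotic directions. They are unique up to a common change of sign, so the two families of asymptotic curves are globally distinct.

A locally defined quantity is {\it odd} if it changes sign with $(X_1,X_2)$, and {\it even} if it is unchanged. Odd functions are sections of a flat line bundle, so they can be estimated, extended and mollified like functions. A {\it normal operator} is an operator
\begin{equation}\label{normal}
(L_{Y,b}z)_i=Y_iz_i+b_{i1}z_1+b_{i2}z_2,\qquad i=1,2,
\end{equation}
with odd vector fields $Y_i$ and odd coefficients $b_{ij}$. It acts on pairs $z=(z_1,z_2)$ of a fixed parity and reverses that parity. Parities are understood from now on.

As observed in \cite{Y2}, equation \eqref{strain} is equivalent to the normal system
\begin{equation}\label{level0}
X_iW_i-\<W,D_{X_i}X_i\>=U(X_i,X_i),\qquad W_i=\<W,X_i\>,\quad i=1,2,
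\end{equation}
together with $w=(U-\sym DW)(X_1,X_2)/\Pi(X_1,X_2)$.

The symmetric tensors orthogonal to $\Pi$ are
\[
S(z)=2(z_1X_1\otimes X_1+z_2X_2\otimes X_2).
\]
Define $a_{ij}\in W^{m,\infty}$ by $\dv(X_j\otimes X_j)=\sum_ia_{ij}X_i$, and let $L=L_{X,a}$. Then
\begin{equation}\label{divS}
\dv S(z)=2\textstyle\sum_i(Lz)_iX_i .
\end{equation}

For an $\R^3$-valued $1$-form $\om$, put $\tr\om=\sum\<\om(e_i),e_i\>$, where $e_1,e_2$ is a positive orthonormal frame. If $\wedge$ is formed with the cross product, then
\begin{equation}\label{wedge}
\om\wedge dx=dx\wedge\om=\big((\tr\om)\n-\<\om,\n\>\big)\E .
\end{equation}
This vanishes exactly when $\om=\om_S$ for a symmetric tensor $S$, where $\om_S(\a)=S(\n\times\a)$. From $\om_S(e_1)=Se_2$ and $\om_S(e_2)=-Se_1$ we get
\begin{equation}\label{dom}
d\om_S=(\<S,\Pi\>\n-\dv S)\E,\qquad d(x\times\om_S)=x\times d\om_S,\qquad
\om_S(e_1)\times\om_S(e_2)=(\det S)\n .
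\end{equation}

Choose smooth immersed loops $\gamma_1,\dots,\gamma_d$ in $\Om$ that freely generate $\pi_1(\Om)$. Averaging over parallel loops and using Stokes' theorem, we obtain smooth closed $1$-forms $\eta_j$, compactly supported in $\Om$, such that
\begin{equation}\label{thom}
\Big|\int_{\gamma_j}\theta-\int_\Om\theta\wedge\eta_j\Big|\le C\|d\theta\|_{L^\infty(\Om)}
\end{equation}
for all Lipschitz $1$-forms $\theta$. A closed $L^2$ form $\theta$ is exact if and only if its {\it periods} $\int_\Om\theta\wedge\eta_j$ vanish. Define a bounded map $P:L^2(\Om)^2\to\R^{6d}$ by
\[
Pz=\Big(\int_\Om\om_{S(z)}\wedge\eta_j,\ \int_\Om(x\times\om_{S(z)})\wedge\eta_j\Big)_{1\le j\le d}.
\]
A {\it Killing field} is a field $\xi=c+c'\times x$ with $c,c'\in\R^3$.

\begin{lem}\label{l:lin}
For $V\in\V$ there is a unique $z\in L^2(\Om)^2$ with $dA=\om_{S(z)}$. It satisfies $Lz=0$, $Pz=0$ and $\dot\Pi_V=Q^*S(z)$. Conversely, each $z\in L^2(\Om)^2$ with $Lz=0$ and $Pz=0$ arises from some $V\in\V$, unique up to a Killing field. One can choose $V$ linearly in $z$ with $\|V\|_{W^{l+2,p}}\le C\|z\|_{W^{l,p}}$ for $0\le l\le m$ and $2\le p\le\infty$.
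\end{lem}

\begin{proof}
Differentiating $dV=A\times dx$ gives $dA\wedge dx=0$, so $dA=\om_S$. By \eqref{dom} and \eqref{divS}, $S=S(z)$ with $Lz=0$. The forms $\om_S$ and $x\times\om_S=d(V-A\times x)$ are exact, so $Pz=0$. Also $\<\om_S(\a)\times\n,\b\>=Q^*S(\a,\b)$. Conversely, if $Lz=0$ and $Pz=0$, these two forms have primitives $A$ and $A'$. Then $V=A'+A\times x$ satisfies $dV=A\times dx$, and the estimates follow.
\end{proof}

We turn to exact isometries. For $|z|\le1/2$, put $\mu=(1-z_1z_2)^{-1}$ and
\[
Y_1[z]=X_1+z_2X_2,\qquad Y_2[z]=X_2+z_1X_1,
\]
\[
b_{1j}[z]=a_{1j}-z_1a_{2j},\qquad b_{2j}[z]=a_{2j}-z_2a_{1j},\qquad L[z]=L_{Y[z],b[z]},
\]
\[
\hat S(z)=\mu(Y_1\otimes Y_2+Y_2\otimes Y_1)-Q^*\Pi=\mu\big(S(z)+2z_1z_2Q^*\Pi\big)=S(z)+O(|z|^2).
\]
The bracket of the new fields contains only those derivatives of $z$ that occur in $L[z]z$:
\begin{equation}\label{bracket}
[Y_1,Y_2]=(1-z_1z_2)[X_1,X_2]+(Y_1z_1)X_1-(Y_2z_2)X_2 .
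\end{equation}
Write $v^\times$ for the skew matrix $\a\mapsto v\times\a$, and let
\[
\Theta(z)=\begin{pmatrix}\om^\times&x\times\om\\0&0\end{pmatrix},\qquad\om=\om_{\hat S(z)} .
\]
This form has values in the Lie algebra of rigid motions, which we identify with $\R^6$. For small continuous $z$, let $H(z)\in\R^{6d}$ consist of the logarithms of the end values of the solutions of $G'=G\,\Theta(z)(\dot\gamma_j)$, $G(0)=I$. The map $H$ is continuous for the uniform norm, and
\begin{equation}\label{hol}
H(z)=\Big(\int_{\gamma_j}\Theta(z)\Big)_j+O(\|z\|_{L^\infty}^2).
\end{equation}

\begin{lem}\label{l:nonlin}
Let $z$ be Lipschitz and uniformly small, with $L[z]z=0$ in $\Om$. Then $d\Theta+\Theta\wedge\Theta=0$. If also $H(z)=0$, there are $R:\Om\to\SO(3)$ and an exact isometry $u$ such that, with $S=\hat S(z)$,
\begin{equation}\label{frame}
du=R\,dx,\qquad dR=R\,\om_S^\times .
\end{equation}
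\end{lem}

\begin{proof}
We have $X_1=\mu(Y_1-z_2Y_2)$ and $X_2=\mu(Y_2-z_1Y_1)$. These give $\pl\hat S/\pl z_i=2\mu^2Y_i\otimes Y_i$. Together with $\dv Q^*\Pi=0$, they yield
\[
\dv\hat S(z)=2\mu^2\sum_i(Y_iz_i)Y_i+2\mu\sum_{i,j}a_{ij}z_jX_i=2\mu^2\sum_i(L[z]z)_iY_i=0 .
\]
Moreover $\det(Q^*\Pi+\hat S)=-\mu^2\E(Y_1,Y_2)^2=\kappa$, that is, $\<\hat S,\Pi\>+\det\hat S=0$. By \eqref{dom}, the vector $d\om(e_1,e_2)+\om(e_1)\times\om(e_2)$ vanishes. This vector is the rotational part of $(d\Theta+\Theta\wedge\Theta)(e_1,e_2)$. By \eqref{dom} and the Jacobi identity, the translational part is the cross product of $x$ with the same vector. So $\Theta$ is flat.

By the Frobenius theorem for Lipschitz forms \cite[Chapter VI]{Ha}, the equation $dG=G\Theta$ is locally solvable in the group of rigid motions. If $H(z)=0$, the solution is single-valued in $\Om$. Let $R$ be its rotation and $c$ its translation. Then $dR=R\om^\times$ and $dc=R(x\times\om)$, so $u=Rx+c$ satisfies $du=R\,dx$.
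\end{proof}

\section{Solvability of Normal Systems}

In this section $\Om$ is non-trapping. We allow $L=L_{X,a}$ to have arbitrary locally bounded coefficients $a$, and $P:L^2(\Om)^2\to\R^r$, $r\ge0$, to be any bounded linear map.

\subsection{Right inverses}

Let $i\in\{1,2\}$. Each point of $\Ob$ lies on an embedded arc of an $X_i$-curve with both ends outside $\Ob$. Take a short smooth transversal arc through the first end and let it flow along $X_i$. This gives an embedding $\Phi:[0,\ell]\times[-1,1]\to M$, with variables $(t,s)$ and $\pl_t\Phi=X_i$, whose end pieces $\{t\le\tau\}$ and $\{t\ge\ell-\tau\}$ miss $\Ob$ for some $\tau>0$. We call its image $B$ a {\it box of type $i$}, and the image of $(\tau,\ell-\tau)\times(-\frac12,\frac12)$ its {\it core}.

Fix finitely many boxes of each type and smooth functions $\chi_B$, compactly supported in the cores, such that for each type $\sum\chi_B=1$ on $\Ob$. Fix a compact smooth subsurface $N$ containing all the boxes in its interior. The norms of $L^p(N)$ and $W^{l,p}(N)$ are written $\|\cdot\|_p$ and $\|\cdot\|_{l,p}$.

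For $\Lambda\ge\|a\|_\infty+\|[X_1,X_2]\|_\infty$ and $\delta>0$, let $\U=\U(\Lambda,\delta)$ be the set of pairs $(Y,b)$ on $N$ such that $Y$ is Lipschitz and
\[
\|b\|_\infty+\|[Y_1,Y_2]\|_\infty\le\Lambda,\qquad
\|Y-X\|_\infty+\|[Y_1,Y_2]-[X_1,X_2]\|_1+\|b-a\|_1\le\delta .
\]
The three norms in the second condition make $\U$ a metric space. The Lipschitz constants of $Y$ are {\it not} bounded on $\U$. A constant is {\it uniform} if it is independent of $(Y,b)\in\U$ and of $p$.

Let $\H=L^2(N)^2\times\R^r$. For $\f=(f,c)\in\H$ put $\|\f\|_{l,p}=\|f\|_{l,p}+|c|$. Let $\H_0$ be the closure in $\H$ of the pairs $(Lz+f',Pz)$, where $z$ and $f'$ are smooth and $f'=0$ on $\Om$. We call $(L,P)$ {\it unobstructed} if $\H_0=\H$. Equivalently, the only $(\varphi,c)\in L^2(\Om)^2\times\R^r$ with
\begin{equation}\label{annih}
\int_\Om Lz\cdot\varphi+c\cdot Pz=0\quad\text{for all smooth }z
\end{equation}
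is zero.

\begin{pro}\label{p:inv}
{\rm(i)} There is a linear operator $\RR$ on $\H_0$ such that $z=\RR(f,c)$ solves $Lz=f$ in $\Om$ and $Pz=c$. If $X\in W^{m+1,\infty}$ and $a\in W^{m,\infty}$, then
\begin{equation}\label{high}
\|\RR\f\|_{l,p}\le C\|\f\|_{l,p},\qquad0\le l\le m,\quad2\le p\le\infty .
\end{equation}

{\rm(ii)} Let $(L,P)$ be unobstructed. For each $\Lambda$ there is $\delta>0$ such that, for all $(Y,b)\in\U$, the pair $(L_{Y,b},P)$ has such an operator $\RR_{Y,b}$ on $\H$. For fixed $\f$, the solution $z=\RR_{Y,b}\f\in L^2$ depends continuously on $(Y,b)$. With uniform constants,
\begin{gather}
\|z\|_p+\textstyle\sum_i\|Y_iz_i\|_p\le C\|\f\|_p,\qquad2\le p\le\infty,\label{low}\\
\|z\|_{1,\infty}\le C\|\f\|_{1,\infty}+C(1+\|Y\|_{1,\infty}+\|b\|_{1,\infty})\|\f\|_\infty .\label{tame}
\end{gather}
Estimate \eqref{high} holds with a constant depending on bounds for $\|Y\|_{m+1,\infty}$ and $\|b\|_{m,\infty}$.
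\end{pro}

The proof follows two lemmas. The first is Friedrichs' theorem on weak and strong extensions \cite{Fr}.

\begin{lem}\label{l:fr}
If $z,Lz\in L^2(\Om)^2$, there are smooth $z_n$ on $N$ with $z_n\to z$ and $Lz_n\to Lz$ in $L^2(\Om)$. Hence $(f,Pz)\in\H_0$ whenever $f\in L^2(N)^2$ and $Lz=f$ in $\Om$.
\end{lem}

\begin{proof}
Localize by a partition of unity. In a boundary chart, $\Om$ is a Lipschitz epigraph. Mollify with a kernel supported in a cone, chosen so that only values in $\Om$ are used. By Friedrichs' lemma, the commutator of the mollifier with a Lipschitz vector field tends to zero strongly in $L^2(\Om)$.
\end{proof}

For small $\delta$ we rebuild each box with $Y_i$ in place of $X_i$, keeping $\ell$, $\tau$ and the transversal arc. By Gronwall's inequality, $\Phi$ depends continuously on $Y$ in the uniform norms. So the end pieces still miss $\Ob$, and by degree theory the core still contains the support of $\chi_B$. The new $\Phi$ is injective: two parameter points with the same image are close to each other, and a $Y_i$-curve cannot return to the transversal arc in a short time.

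Fix a smooth cutoff $\vartheta\ge0$, compactly supported in $(0,\ell)\times(-1,1)$ and equal to $1$ on the parameter rectangle of the core. Define
\[
(I_Bf)(\Phi(t,s))=\vartheta(t,s)\int_0^t\vartheta(t',s)f(\Phi(t',s))\,dt',\qquad I_Bf=0\ \text{ outside }B .
\]

\begin{lem}\label{l:box}
Let $B$ have type $i$, and let $B'$ have the other type. For small $\delta$ and $1\le p\le\infty$, with uniform constants,
\begin{gather}
\|I_Bf\|_p+\|Y_iI_Bf\|_p\le C\|f\|_p,\qquad\|I_Bf\|_{1,p}\le C\|f\|_{1,p},\label{b1}\\
\|I_B(cI_{B'}f)\|_\infty\le C\|c\|_\infty\|f\|_1,\qquad
\|I_B(cI_{B'}f)\|_{1,p}\le C\|c\|_{1,\infty}\|f\|_p.\label{b2}
\end{gather}
If $Y\in W^{m+1,\infty}$, $c\in W^{m,\infty}$ and $1\le l\le m$, then $I_B$ is bounded on $W^{l,p}$ and $I_BcI_{B'}$ is bounded from $W^{l-1,p}$ to $W^{l,p}$.

Finally, let $(Y^n,b^n)\to(Y,b)$ in $\U$, let $c_n\to c$ boundedly and in measure, and let $f_n\rightharpoonup f$ in $L^2$. Then $I^n_B\to I_B$ strongly, $I_B^nf_n\rightharpoonup I_Bf$, and $I^n_B(c_nI^n_{B'}f_n)\to I_B(cI_{B'}f)$ in the norm of $L^2$.
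\end{lem}

\begin{proof}
{\bf Step 1.} Take $i=1$. Write $[Y_1,Y_2]=c^1Y_1+c^2Y_2$ and $\pl_s\Phi=\lambda_1Y_1+\lambda_2Y_2$. The relation $[\pl_t,\pl_s]=0$ gives
\begin{equation}\label{jac}
\pl_t\lambda_1=-c^1\lambda_2,\qquad\pl_t\lambda_2=-c^2\lambda_2 .
\end{equation}
For Lipschitz $Y$ this holds almost everywhere, as one sees by mollifying $Y$. By transversality at $t=0$, the functions $\lambda_1$, $\pl_t\lambda_1$, $\lambda_2$ and $1/\lambda_2$ are uniformly bounded. So $D\Phi$ and its inverse are uniformly bounded, and \eqref{b1} follows.

{\bf Step 2.} For a Lipschitz function $v$ compactly supported in the open box, integration by parts gives
\begin{equation}\label{star}
\pl_s\int_0^tv\,dt'=\lambda_1v+\int_0^t\big(\lambda_2Y_2v-(\pl_t\lambda_1)v\big)\,dt' .
\end{equation}
Taking $v=\vartheta\psi$, we get $\|I_B\psi\|_{1,p}\le C(\|\psi\|_p+\|Y_2\psi\|_p)$. Taking $v=\vartheta|\psi|$ and $t=\ell$, and integrating in $s$, we get
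\[
\sup_s\int_0^\ell\vartheta|\psi|\,dt\le C(\|\psi\|_1+\|Y_2\psi\|_1).
\]
Apply the first inequality to $\psi=cI_{B'}f$ and the second to $\psi=I_{B'}f$. With \eqref{b1} for $B'$, this proves \eqref{b2} for Lipschitz $f$, and then for all $f$ by approximation. If $Y\in W^{m+1,\infty}$, then $\Phi\in W^{m+1,\infty}$ and the coefficients in \eqref{star} are in $W^{m,\infty}$. The same argument then gives the higher order bounds.

{\bf Step 3.} The maps $\Phi^n$ converge uniformly, and their Jacobians are bounded above and below. Testing on continuous functions, we see that composition with $\Phi^n$ and with $(\Phi^n)^{-1}$ converges strongly in $L^2$. So $I^n_B\to I_B$ strongly. By \eqref{jac}, the Jacobians $\lambda_2^n\,\E(Y^n_1,Y^n_2)\circ\Phi^n$ converge in measure. Hence the adjoints of $I_B^n$ also converge strongly, and $I^n_Bf_n\rightharpoonup I_Bf$.

It follows that $v_n=I^n_B(c_nI^n_{B'}f_n)$ converges weakly to the stated limit. For smooth $\tilde c$, the sequence $I^n_B(\tilde cI^n_{B'}f_n)$ is bounded in $W^{1,2}$ by \eqref{b2}. By \eqref{b1} it differs from $v_n$ by at most $C\|c_n-\tilde c\|_2$ in $L^1$. Taking $\tilde c$ close to $c$, we find that $(v_n)$ is precompact in $L^1$. It is bounded in $L^\infty$ by \eqref{b2}, so it converges in $L^2$.
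\end{proof}

\begin{proof}[Proof of Proposition \ref{p:inv}]
{\bf Step 1.} For a box of type $i$ put $e_B=\exp(I_Bb_{ii})$. Define
\[
T_if=\sum_{B\text{ of type }i}e_B^{-1}I_B(e_B\chi_Bf),\qquad
Tf=(T_1f_1,T_2f_2),\qquad Kf=(b_{12}T_2f_2,\ b_{21}T_1f_1).
\]
In the core of $B$, the operator $Y_i+b_{ii}$ maps the term indexed by $B$ to $\chi_Bf$. That term vanishes near the points of $\Ob$ outside the core. Hence $(Y_i+b_{ii})T_if=f$ in $\Om$. So $L_{Y,b}Tf=f+Kf$ in $\Om$, and
\begin{equation}\label{param}
L_{Y,b}T(I-K)f=f-K^2f\quad\text{in }\Om .
\end{equation}
Put $\RR_0(f,c)=T(I-K)f$ and $\mathcal K(f,c)=(K^2f,\ c-PT(I-K)f)$.

Each component of $K^2f$ is a finite sum of terms $c'I_B(c''I_{B'}(c'''f_j))$, where $B$ and $B'$ have different types. By Lemma \ref{l:box}, the multipliers $c',c'',c'''$ are uniformly bounded and depend continuously in measure on $(Y,b)$. Their Lipschitz norms are at most $C(1+\|b\|_{1,\infty})$. They lie in $W^{m,\infty}$ if $Y\in W^{m+1,\infty}$ and $b\in W^{m,\infty}$.

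The last part of that lemma shows that $\mathcal K^n\f_n\to\mathcal K\f$ in norm whenever $(Y^n,b^n)\to(Y,b)$ and $\f_n\rightharpoonup\f$. Therefore $\mathcal K$ is compact on $\H$ and depends continuously on $(Y,b)$ in the operator norm.

{\bf Step 2.} Take $(Y,b)=(X,a)$. By \eqref{param} and Lemma \ref{l:fr}, $(I-\mathcal K)\H\subset\H_0$, so $\mathcal K\H_0\subset\H_0$. Approximate $\mathcal K|_{\H_0}$ by an operator of finite rank and use the definition of $\H_0$. We obtain bounded finite rank operators $\mathcal F$ and $\mathcal G$ on $\H_0$ with smooth values, those of $\mathcal G$ vanishing on $\Om$, such that
\[
E=\mathcal K-(L_{Y,b}\mathcal F+\mathcal G,\ P\mathcal F)
\]
maps $\H_0$ into itself with norm at most $1/4$.

In case (ii) we have $\H_0=\H$. Keep $\mathcal F$ and $\mathcal G$ fixed and let $(Y,b)$ vary. Then $E$ is norm continuous, so $\|E\|\le1/2$ on $\U$ for small $\delta$. In both cases set
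\[
\RR=(\RR_0+\mathcal F)(I-E)^{-1}.
\]
By \eqref{param}, $(L_{Y,b},P)(\RR_0+\mathcal F)$ agrees with $I-E$ once first components are restricted to $\Om$. So $\RR$ is a right inverse, and it is strongly continuous in $(Y,b)$.

{\bf Step 3.} Let $\f'=(I-E)^{-1}\f=\f+E\f'$. By \eqref{b2}, $E$ is uniformly bounded from $L^2$ to $L^\infty$. Hence $\|\f'\|_p\le C\|\f\|_p$ for $p\ge2$, and \eqref{b1} gives \eqref{low}. Under the regularity assumptions, $E$ maps $W^{l-1,p}$ to $W^{l,p}$ for $1\le l\le m$, so \eqref{high} follows by induction. Finally let $\Gamma=1+\|Y\|_{1,\infty}+\|b\|_{1,\infty}$. The product rule, \eqref{b1} and \eqref{b2} give
\[
\|E\f'\|_{1,\infty}\le C\Gamma\|\f'\|_\infty,\qquad
\|\RR_0\f'\|_{1,\infty}\le C(\|\f'\|_{1,\infty}+\Gamma\|\f'\|_\infty).
\]
This proves \eqref{tame}.
\end{proof}

\subsection{Characteristic rectangles}

An {\it asymptotic chart} is a bi-Lipschitz map of an open subset of $M$ onto an open coordinate rectangle which takes $X_i$-curves to lines parallel to the $x_i$-axis. Every compact embedded $X_1$-arc lies in such a chart. For $x_2$ take the parameter $s$ of a flow box around the arc, and for $x_1$ take the value of $t$ at which the short $X_2$-curve through the point meets the arc. The same holds for $X_2$-arcs. A {\it characteristic rectangle} is a closed coordinate rectangle in an asymptotic chart.

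\begin{pro}\label{p:rect}
Assume {\rm(A)}. Let $O\supset M\setminus\Ob$ be open. Suppose that $O$ contains every characteristic rectangle of which it contains two adjacent sides. Then $O=M$.
\end{pro}

\begin{proof}
Suppose that $F=M\setminus O$ is not empty. By (A), $\Ob$ lies in a region $\Sigma$ of genus zero with at most three smooth boundary curves. Let $G$ be a component of $\overline\Sigma\setminus F$ that meets $\pl\Sigma$. There are at most three such components.

{\bf Step 1.} In an asymptotic chart $\Delta$, every component of $O\cap\Delta$ is an open coordinate rectangle. Indeed, let a closed, possibly degenerate, rectangle lie in $O\cap\Delta$, and let a horizontal or vertical segment in $O\cap\Delta$ start on it. Using the hypothesis on each side of the protruding part of the segment, we see that the smallest rectangle containing both lies in $O$. By induction, $O$ contains the smallest rectangle containing any path in $O\cap\Delta$ made of such segments. Any two points of a component are joined by a path of this kind.

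{\bf Step 2.} Let $x\in F$. By non-trapping, $x$ lies on the axis $x_2=0$ of an asymptotic chart $\Delta_1=(0,\ell)\times(-\rho,\rho)$ in $\Sigma$ whose two end strips miss $\Ob$. A component $J_1\times J_2$ of $G\cap\Delta_1$ is not relatively compact in $\Delta_1$, since it would then be all of $G$. If $J_1$ reaches $0$ or $\ell$, the component contains an end strip, and $J_2=(-\rho,\rho)$. So in every case $J_2$ reaches $\rho$ or $-\rho$.

Thus each point of $G$ near $x$ lies on an $X_2$-arc in $G$ whose length is bounded below. The same is true for $X_1$-arcs. Hence, in a fixed chart $\Delta$ around $x$, the components of $G\cap\Delta$ that come close to $x$ have area bounded below. There are only finitely many of them.

{\bf Step 3.} By Steps 1 and 2, the completion of $G$ in its path metric is a compact surface. Apart from curves of $\pl\Sigma$, its boundary consists of finitely many closed polygons whose sides are asymptotic arcs in $F$ and whose corners are all convex. By non-trapping, each polygon has a corner. The sides alternate between the two families, so each polygon has at least two corners.

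Move every side to a nearby asymptotic arc inside $G$. The new polygons are simple and disjoint. Together with $G\cap\pl\Sigma$ they bound a compact connected surface $G'\subset G$. Let $\Sigma_0$ be the closure of a component of $\overline\Sigma\setminus\bigcup G'$, and let $n_0$ be the number of its boundary polygons. Since $\Sigma$ has genus zero, $\overline\Sigma\setminus\Sigma_0$ has $n_0$ components. Each contains the interior of some $G'$, so $n_0\le3$.

All corners of $\Sigma_0$ are reentrant. The Poincar\'e--Hopf formula for the nonsingular asymptotic net says that the Euler characteristic equals a quarter of the number of convex corners minus a quarter of the number of reentrant ones. Therefore $2-n_0\le-2n_0/4$, that is, $n_0\ge4$. This is a contradiction.
\end{proof}

\begin{lem}\label{l:gour}
Let $\varphi\in L^2$ solve the adjoint equation $L^*\varphi=0$ near a characteristic rectangle. If $\varphi$ vanishes near two adjacent sides, it vanishes near the rectangle. Consequently, under {\rm(A)}, every $L$ is unobstructed when $r=0$.
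\end{lem}

\begin{proof}
Lipschitz test functions are allowed in the equation, so we may pass to the chart. After multiplication of each $\varphi_i$ by a bounded function with bounded inverse, the equation becomes $\pl_i\varphi_i=\sum_jc_{ij}\varphi_j$ with bounded $c_{ij}$. Enlarge the rectangle slightly, and suppose that the two sides are the left and the lower one. Integration by parts over the rectangle gives
\[
\lambda\int e^{-\lambda(x_1+x_2)}|\varphi|^2\le C\int e^{-\lambda(x_1+x_2)}|\varphi|^2\qquad(\lambda>0),
\]
with $C$ independent of $\lambda$. So $\varphi=0$. For the last statement, extend $\varphi$ in \eqref{annih} by zero and apply Proposition \ref{p:rect} to the complement of its support.
\end{proof}

\section{Solvability for Hyperbolic Surfaces}

We return to the operators $L$ and $P$ of Section 2. In this section $M$ is of class $C^{2,1}$ and $\Om$ is admissible. We prove two theorems.

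\begin{thm}\label{t:unob}
The pair $(L,P)$ is unobstructed.
\end{thm}

\begin{thm}\label{t:exact}
There are $\si_0>0$ and $C$ with the following property. If $\si=\|z^*\|_{1,\infty}\le\si_0$, then \eqref{frame} holds in $\Om$ for some exact isometry $u\in C^{1,1}$, some $R\in C^{0,1}(\Om,\SO(3))$ and some symmetric $S\in L^\infty$ with
\begin{equation}\label{stab}
\|S-S(z^*)\|_{L^p(\Om)}\le C\big(\|Lz^*\|_{L^p(\Om)}+|Pz^*|+\si^2\big),\qquad2\le p\le\infty .
\end{equation}
In particular $\|S\|_{L^\infty}\le C\si$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:unob}]
{\bf Step 1.} By \eqref{divS} and the definition of $P$, relation \eqref{annih} can be written
\[
\int_M\<\dv S(z),W\>\E+\sum_j\int_M\<\om_{S(z)},\xi_j\>\wedge\eta_j=0 .
\]
Here $W\in L^2$ is a tangent field vanishing outside $\Om$, and the $\xi_j$ are Killing fields. We must show that all of them are zero.

For any Killing field $\xi$, \eqref{dom} gives $d\<\om_{S(z)},\xi\>=-\<\dv S(z),\xi\>\E$. On a disc $\Delta\subset M$ write $\eta_j=d\psi_j$, and put $W_\Delta=W-\sum_j\psi_j\xi_j^{\tan}$. Integration by parts yields
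\begin{equation}\label{adj}
\int\<\dv S(z),W_\Delta\>\E=0\quad\text{for all }z\text{ compactly supported in }\Delta .
\end{equation}
This is the adjoint equation of $L$ for the components $\<W_\Delta,X_i\>$. It is also the weak form of \eqref{level0} with $U=0$, and every $\xi^{\tan}$ solves it.

If $\xi^{\tan}=0$ on an open set, then $\<\xi,\n\>\Pi=\sym\nabla\xi=0$ there, and so $\xi=0$. Let $O$ be the set of points near which $W_\Delta=\xi^{\tan}$ for some Killing field $\xi$. This $\xi$ is unique, hence locally constant. The open set $O$ does not depend on the choice of $\Delta$ and $\psi_j$, and it contains $M\setminus\Ob$.

{\bf Step 2.} We show that $O=M$. Assume (A). If two adjacent sides of a characteristic rectangle lie in $O$, then $W_\Delta=\xi^{\tan}$ near both, with a single $\xi$. Lemma \ref{l:gour}, applied to $W_\Delta-\xi^{\tan}$, shows that the rectangle lies in $O$. Proposition \ref{p:rect} gives $O=M$.

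Assume (B). The components $W_i$ solve \eqref{level0} on $M$ with smooth right-hand sides $f_i$ supported in $\Om$. Denote the coefficients of this system by $b_{ij}$. Since $W$ and $f$ vanish on the end pieces of the boxes, integration along $X_i$ gives
\[
W_i=\sum_{B\text{ of type }i}\chi_Be_B^{-1}I_B\big(e_B(f_i-b_{ij}W_j)\big),\qquad j\ne i .
\]
Substitute one of these identities into the other. By Lemma \ref{l:box}, $W\in W^{l-1,2}$ then implies $W\in W^{l,2}$. So $W$ is smooth.

Hence $W_\Delta$ is the tangential part of a smooth infinitesimal isometry $V_\Delta$. On overlaps these differ locally by Killing fields. Their tensors $S(z)$ from Lemma \ref{l:lin} therefore form one smooth tensor $S$ on $M$. It is supported in $\Ob$ and satisfies $\dv S=0$ and $\<S,\Pi\>=0$. There is no self-stress, so $S=0$. Thus each $V_\Delta$ is a Killing field, and $O=M$.

{\bf Step 3.} Now $W_\Delta=\xi_\Delta^{\tan}$ on each disc. The expressions $\Xi=\xi_\Delta+\sum_j\psi_j\xi_j$ define one function on $M$ with values in the space of Killing fields, and $d\Xi=\sum_j\eta_j\xi_j$. This function vanishes outside $\Ob$ and is locally constant near $\pl\Om$. So it has compact support in $\Om$. For every smooth closed $1$-form $\theta$ on $\Om$ we get $\sum_j(\int_{\gamma_j}\theta)\xi_j=\int\theta\wedge d\Xi=0$. Hence all $\xi_j$ vanish. Then $\Xi=0$ and $W=0$.
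\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
We may assume $\si>0$.

{\bf Step 1. Smoothing the data.} Mollify $x$ to obtain smooth immersions $x^\nu$ of $N$. They are bounded in $W^{3,\infty}$ and converge to $x$ in $C^2$ and in $W^{3,p}$ for $p<\infty$. For large $\nu$ they have negative curvature. The associated $X^\nu$ converge uniformly to $X$, while $DX^\nu$ and $a^\nu$ are bounded and converge in $L^p$ for $p<\infty$.

Choose smooth $z^{*\nu}$ with $\|z^{*\nu}\|_{1,\infty}\le C\si$ that converge to $z^*$ in $W^{1,p}$ for $p<\infty$. Choose smooth cutoffs $0\le\chi^\nu\le1$, equal to $1$ on $\Ob$, whose supports shrink to $\Ob$.

In Steps 1--4 we fix a large $\nu$ and omit it. All objects of Section 2 then refer to $x^\nu$, except $P$, which remains the period map of $x$. The constants $C$, $C_0$ and $\delta_1$ are independent of $\nu$, $\si$ and $p$. For Lipschitz $w$ put
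\[
\tn w=\|w\|_\infty+\textstyle\sum_i\|Y_i[w]w_i\|_\infty .
\]
Fix a large $\Lambda$. By Theorem \ref{t:unob}, Proposition \ref{p:inv}(ii) applies to the original surface and provides a class $\U$. By \eqref{bracket} there is $\delta_1>0$ such that, if $\tn w\le\delta_1$, then $(Y[w],b[w])\in\U$ and $H(w)$ is defined. Write $\RR[w]$ for the corresponding right inverse.

{\bf Step 2. The map.} Let $q(w)$ be the point nearest to $Pw-H(w)$ in the closed ball of radius $\si$ about $0\in\R^{6d}$. For smooth $w$ with $\tn w\le\delta_1$, define
\[
\T(w)=z^*-\RR[w]\f(w),\qquad\f(w)=\big(\chi L[w]z^*,\ Pz^*-q(w)\big).
\]
Then $z=\T(w)$ satisfies
\begin{equation}\label{fixeq}
L[w]z=0\ \text{ in }\Om,\qquad Pz=q(w).
\end{equation}
The difference $L[w]z^*-Lz^*$ is linear in $w$, with smooth coefficients bounded by $C\si$. Hence $\|\f(w)\|_\infty\le C\si$ and $\|\f(w)\|_{1,\infty}\le C_\nu+C\si\|w\|_{1,\infty}$. Also $\|Y[w]\|_{1,\infty}+\|b[w]\|_{1,\infty}\le C_\nu+C\|w\|_{1,\infty}$. From \eqref{low} and \eqref{tame} we obtain, with a new $C_\nu>0$,
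\begin{gather}
\|z\|_\infty+\textstyle\sum_i\|Y_i[w]z_i\|_\infty\le C_0\si,\qquad
\|z\|_{1,\infty}\le C_\nu+C\si\|w\|_{1,\infty},\label{apriori}\\
\|z-z^*\|_p\le C\big(\|\chi Lz^*\|_p+|Pz^*|+|q(w)|+\si\|w\|_\infty\big).\label{close}
\end{gather}

{\bf Step 3. A fixed point.} Define $J_\rho$ by mollifying at scale $\rho$ in finitely many charts, one-sidedly at $\pl N$, and combining the results with a partition of unity. For Lipschitz $v$ and $Y$,
\[
\|J_\rho v\|_{1,\infty}\le C\|v\|_{1,\infty},\qquad\|J_\rho v-v\|_\infty\le C\rho\|v\|_{1,\infty},
\]
\[
\|YJ_\rho v\|_\infty\le\|Yv\|_\infty+C\rho\|Y\|_{1,\infty}\|v\|_{1,\infty}.
\]
Consider the bounded open neighbourhood of zero
\[
\mathcal O=\{z\in W^{1,\infty}(N)^2:\ \tn z<2C_0\si,\ \|z\|_{1,\infty}<3C_\nu\}.
\]
On $\overline{\mathcal O}$ we have $\tn{J_\rho z}\le\tn z+O(\rho)$, where the implied constant may depend on $\nu$. If $3C_0\si_0\le\delta_1$, the map $\T\circ J_\rho$ is therefore defined on $\overline{\mathcal O}$ for small $\rho$. By \eqref{high} with $m=2$, its image is bounded in $W^{2,\infty}$. It is continuous into $L^2$ by Proposition \ref{p:inv}(ii). So it is continuous and compact into $W^{1,\infty}$.

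Suppose that $z\in\overline{\mathcal O}$ and $z=t\,\T(J_\rho z)$ with $0\le t\le1$. Since $Y[J_\rho z]-Y[z]=O(\rho)$, \eqref{apriori} gives
\[
\tn z\le C_0\si+O(\rho),\qquad\|z\|_{1,\infty}\le C_\nu+C\si\|z\|_{1,\infty}.
\]
Choose $\si_0$ with $C\si_0\le1/2$. For small $\rho$ it follows that $z\in\mathcal O$. There are thus no solutions on $\pl\mathcal O$, and the Leray--Schauder theorem provides $z_\rho=\T(J_\rho z_\rho)\in\mathcal O$.

Along a sequence $\rho\to0$, both $z_\rho$ and $J_\rho z_\rho$ converge uniformly to a Lipschitz $z$, and $Dz_\rho$ converges weakly$^*$. So \eqref{fixeq} and \eqref{close} hold with $w=z$, and $\|z\|_\infty\le C_0\si$.

{\bf Step 4. The holonomy vanishes.} By Lemma \ref{l:nonlin}, $|d\Theta(z)|\le C\si^2$ in $\Om$. By \eqref{thom} and \eqref{hol}, $|H(z)-P^\nu z|\le C\si^2$, where $P^\nu$ is the period map of $x^\nu$. For large $\nu$ we have $\|P^\nu-P\|\le\si$. After decreasing $\si_0$, we get $|Pz-H(z)|\le C\si^2<\si$. Hence $q(z)=Pz-H(z)$ and $|q(z)|\le C\si^2$. Now \eqref{fixeq} gives $H(z)=0$. Lemma \ref{l:nonlin} provides $u^\nu$, $R^\nu$ and $S^\nu=\hat S(z)$ satisfying \eqref{frame} for $x^\nu$.

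{\bf Step 5. The limit.} Normalize $u^\nu$ to vanish at a fixed point. The $S^\nu$ are bounded in $L^\infty$, so the $R^\nu$ are equi-Lipschitz. Along a subsequence, $S^\nu\to S$ weakly$^*$, $R^\nu\to R$ uniformly, and $u^\nu\to u$ in $C^1$. Equations \eqref{frame} pass to the limit. For $p<\infty$ we have $\|\chi^\nu L^\nu z^{*\nu}\|_p\to\|Lz^*\|_{L^p(\Om)}$. So \eqref{stab} follows from \eqref{close} and lower semicontinuity. Its constant is independent of $p$, and we may let $p\to\infty$.
\end{proof}

\section{Proofs of Main Results in Section 1}

\begin{proof}[Proof of Proposition \ref{p:ex}]
(i) The set $\Ob$ is a closed disc, so (A) holds. It lies in an open disc, on which the $X_i$ are Lipschitz vector fields without zeros. By the Poincar\'e--Bendixson theorem, a half-orbit in $\Ob$ would produce a periodic orbit. Such an orbit encloses a zero, which is impossible.

(ii) Extend a self-stress $S$ by zero. Then $\dv S=0$ and $\<S,\Pi\>=0$ on $M$, so locally $\om_S=dA$. The form $\om_S$ is tangential and trace-free. Hence $v=\<A,\n\>$ satisfies
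\[
A=v\n+(\nabla\n)^{-1}Dv,\qquad\dv\big((\nabla\n)^{-1}Dv\big)+v\tr\Pi=0 .
\]
The principal symbol is a nonzero multiple of $\zeta(X_1)\zeta(X_2)$, so the null bicharacteristics project onto the asymptotic curves. For an equation with analytic coefficients, real principal symbol and simple characteristics, the analytic wave front set of a solution is a union of null bicharacteristics \cite{Ho}. Since $v$ is determined up to an analytic function, its analytic wave front set is defined globally. It lies over $\Ob$, so it is empty by non-trapping. Thus $S$ is analytic with compact support, and $S=0$. So (B) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(i) The system \eqref{level0} is unobstructed with $r=0$. Under (A) this is Lemma \ref{l:gour}. Under (B), a nonzero $\varphi$ in \eqref{annih} would give the self-stress $S(\varphi)$. Extend $U$ to $N$ and apply Proposition \ref{p:inv}(i).

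(ii) A self-stress is orthogonal to $\sym DW$ and to $w\Pi$. It would be orthogonal to every Lipschitz $U$, so none exists. By the open mapping theorem, solutions can be chosen with $\|W\|_{C^{0,1}}\le C\|U\|_{C^{0,1}}$.

{\bf Step 1.} In the basis $X_1,X_2$, let $p_1$ be the first component of $D_{X_1}X_1$, and let $p_2$ and $p_3$ be the second components of $[X_1,X_2]$ and $D_{X_2}X_1$. The second component of $\dv Q^*\Pi=0$ and the $X_1$-derivative of $\E(X_1,X_2)=k$ give
\[
p_1+p_2+3p_3=0,\qquad p_1+p_2+p_3=X_1\log k .
\]
So $p_1+p_2=\frac32X_1\log k$. Let $U$ be smooth and let $W$ be a Lipschitz solution. Apply $X_2$ to the first equation in \eqref{level0}, commute $X_1$ and $X_2$, and eliminate $X_1W_1$ and $X_2W_2$ by \eqref{level0}. In the sense of distributions,
\[
X_1\big(k^{-3/2}X_2W_1\big)=k^{-3/2}X_2[U(X_1,X_1)]+\mathcal L(W,U),
\]
where $\mathcal L$ is linear, has smooth coefficients, and contains no derivatives. The right-hand side is continuous. For every integral curve $c:[0,t_0]\to\Om$ of $X_1$ it follows that
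\begin{equation}\label{along}
\Big|\int_0^{t_0}\big(k^{-3/2}X_2[U(X_1,X_1)]+\mathcal L(W,U)\big)(c(t))\,dt\Big|\le C\|W\|_{C^{0,1}},
\end{equation}
with $C$ independent of $c$. Indeed, this holds for almost every nearby curve by Fubini's theorem, and then for $c$ by continuity.

{\bf Step 2.} The image of $c$ is an embedded arc or a closed curve. Let $s$ be the signed distance to a slight prolongation of it, with $X_2s>0$. Let $\psi$ be a smooth cutoff, equal to $1$ near the image and supported where $s$ is smooth. Fix $\phi\in C_c^\infty(\R)$ with $\phi'(0)=1$, and put
\[
U_n=n^{-1}\psi\,\phi(ns)\,|X_1|^{-2}g .
\]
Then $U_n\to0$ uniformly, and $\|U_n\|_{C^{0,1}}\le C$ for large $n$, with $C$ independent of $c$. On $c$ we have $X_2[U_n(X_1,X_1)]=k/|X_1|$.

A subsequence of the solutions $W_n$ converges uniformly to a solution $W$ of \eqref{level0} with $U=0$ and $\|W\|_{C^{0,1}}\le C$. Apply \eqref{along} to $(W_n-W,U_n)$ and let $n\to\infty$. This gives $\int_0^{t_0}k^{-1/2}|X_1|^{-1}dt\le C$, so $t_0\le C$. This bounds the lengths of the arcs. It also excludes closed curves, which can be traversed repeatedly. The family $X_2$ is treated in the same way.

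Finally, a self-stress of $\Om'\Subset\Om$ would extend by zero to one of $\Om$. So $\Om'$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:solv}]
Under (B) the result is contained in Theorem \ref{t:sharp}(i). Assume (A). Data on $\Om$ are extended boundedly to $N$ when needed. Regard $U$ as the $\R^3$-valued $1$-form $\a\mapsto U\a$, and write $dU=(\tau-f\n)\E$ with $\tau$ tangent. Then $\tau,f\in W^{m+1,p}$.

{\bf Step 1.} We find a tangent field $Z=\zeta_1X_1+\zeta_2X_2\in W^{m,p}$ such that $\dv Z=0$ and $\tau'=\tau+\Pi(Z,\cdot)$ is closed. By \eqref{X}, $\Pi(X_1,\cdot)=-k\E(X_1,\cdot)$ and $\Pi(X_2,\cdot)=k\E(X_2,\cdot)$. The two conditions therefore read
\[
\dv(\zeta_1X_1)+\dv(\zeta_2X_2)=0,\qquad
\big(\dv(k\zeta_1X_1)-\dv(k\zeta_2X_2)\big)\E=d\tau .
\]
Solving for $X_1\zeta_1$ and $X_2\zeta_2$, we obtain a normal system with coefficients in $W^{m,\infty}$. Lemma \ref{l:gour} and Proposition \ref{p:inv} provide $Z$.

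{\bf Step 2.} Consider the $\R^3$-valued forms
\[
\om=\tau'\,\n+\tfrac12f\,dx+\om_{S(z)},\qquad\theta=U+Z\times dx+x\times\om .
\]
Since $d\tau'=0$, we have $d\om=-\tau'\wedge d\n+\frac12df\wedge dx-\dv S(z)\,\E$. The first two terms are tangential and belong to $W^{m,p}$. So $d\om=0$ prescribes $Lz\in W^{m,p}$. When it holds, \eqref{wedge} gives
\[
d\theta=\big((\tau-f\n)+\Pi(Z,\cdot)+(f\n-\tau')\big)\E=0 .
\]
The vanishing of the periods of $\om$ and $\theta$ prescribes $Pz$. By Theorem \ref{t:unob} and Proposition \ref{p:inv}, some $z\in W^{m,p}$ meets both requirements. Thus $\om=dA'$ and $\theta=dy'$ with $A',y'\in W^{m+1,p}$.

{\bf Step 3.} The field $y=y'+A'\times x\in W^{m+1,p}$ satisfies $dy=U+(Z+A')\times dx$. Hence $\sym\nabla y=U$. The tangential part of this identity is
\[
D_\a W=U\a-w\nabla_\a\n+\<A',\n\>\,\n\times\a,
\]
so $W\in W^{m+2,p}$. With primitives of mean zero, every step is linear and bounded in $U$. This gives the estimate.
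\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dens}]
Let $z$ correspond to $V$ by Lemma \ref{l:lin}, and take $z_n$ from Lemma \ref{l:fr}. Choose smooth cutoffs $\chi_n$, equal to $1$ on $\Ob$, such that $\chi_nLz_n\to0$ in $L^2(N)$. The pairs $\f_n=(\chi_nLz_n,Pz_n)$ belong to $\H_0$, are of class $W^{m,\infty}$, and tend to zero in $\H$. By Proposition \ref{p:inv}(i), $z_n'=z_n-\RR\f_n\in W^{m,\infty}$ satisfies $Lz_n'=0$ in $\Om$ and $Pz_n'=0$, and it converges to $z$ in $L^2(\Om)$. Lemma \ref{l:lin} turns the $z'_n$ into elements of $\V\cap C^{m+1,1}$. After the addition of one fixed Killing field, they converge to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:match}]
Take $z$ and $z_n$ as in the preceding proof. Let $n=n(\ve)\to\infty$ so slowly that $\ve\|z_n\|_{1,\infty}^2\to0$. Apply Theorem \ref{t:exact} to $z^*=\ve z_n$. We obtain $u_\ve$, $R_\ve$ and $S_\ve$ with
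\begin{equation}\label{Seps}
\|S_\ve-\ve S(z)\|_{L^2}=o(\ve),\qquad s_\ve:=\ve+\|S_\ve\|_{L^\infty}=o(\ve^{1/2}).
\end{equation}
If $V\in C^{2,1}$, then $z$ is Lipschitz. In that case we extend it to $N$ and use $z^*=\ve z$. This gives $\|S_\ve-\ve S(z)\|_{L^\infty}=O(\ve^2)$ and $s_\ve=O(\ve)$.

Composing $u_\ve$ with a rigid motion does not change $S_\ve$. First arrange that $R_\ve=I$ at one point. Then $R_\ve-I=O(s_\ve)$ and $\sym(R_\ve-I)=O(s_\ve^2)$. A further rotation of size $O(s_\ve)$ therefore makes the mean value of $R_\ve-I-\ve A^\times$ of order $s_\ve^2$. Moreover,
\[
d(R_\ve-\ve A^\times)=\om^\times_{S_\ve-\ve S(z)}+(R_\ve-I)\om^\times_{S_\ve},\qquad
d(u_\ve-x-\ve V)=(R_\ve-I-\ve A^\times)\,dx .
\]
After a translation, Poincar\'e's inequality yields
\[
\|u_\ve-\id-\ve V\|_{W^{2,p}}\le C\big(\|S_\ve-\ve S(z)\|_{L^p}+s_\ve^2\big),\qquad p=2,\infty,
\]
and $\|u_\ve-\id\|_{C^{1,1}}\le Cs_\ve$. Both assertions follow.
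\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gamma}]
We use the ansatz of \cite{FJMM,LMP2}.

{\bf Step 1.} Put $\ve=\sqrt{e_h}/h\to0$, and take $u_\ve$, $R_\ve$ and $S_\ve$ from the preceding proof. View tangential tensors as $3\times3$ matrices that annihilate $\n$. By \eqref{Seps}, the tensors $G_\ve=\ve^{-1}Q^*S_\ve$ converge to $\dot\Pi_V$ in $L^2$, and $\ve G_\ve\to0$ uniformly.

The form $\mathcal Q_3$ depends only on the symmetric part of its argument and is positive definite on symmetric matrices. So there is $d_0\in L^2(\Om,\R^3)$ with $\mathcal Q_2(x,\dot\Pi_V)=\mathcal Q_3(\dot\Pi_V+d_0\otimes\n)$. Choose Lipschitz $d_h\to d_0$ in $L^2$ with $h\|d_h\|_{C^{0,1}}\to0$, and define
\[
u_h(x+t\n)=u_\ve(x)+tR_\ve\n+\tfrac12t^2\ve R_\ve d_h .
\]
Property (i) of Theorem \ref{t:LMP} holds because $u_\ve\to\id$ in $C^{1,1}$. The average in (ii) equals $\ve^{-1}(u_\ve-\id)+\frac{h^2}{24}R_\ve d_h$, which converges to $V$ in $W^{1,2}$.

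{\bf Step 2.} By \eqref{frame}, for tangent $\a$,
\[
R_\ve^T\nabla u_h\,(\a+t\nabla_\a\n)=\a+t\nabla_\a\n+t\ve G_\ve\a+\tfrac12t^2\ve\big(\om_{S_\ve}(\a)\times d_h+\nabla_\a d_h\big),
\]
and $R_\ve^T\nabla u_h\,\n=\n+t\ve d_h$. Put $t=hs$ and $F_h(x,s)=R_\ve^T\nabla u_h-I$. Then $F_h\to0$ uniformly, and
\[
F_h/\sqrt{e_h}\to s\,(\dot\Pi_V+d_0\otimes\n)\quad\text{in }L^2\big(\Om\times(-\tfrac12,\tfrac12)\big).
\]
Frame indifference and Taylor's formula give $\mathcal W(\nabla u_h)=\frac12\mathcal Q_3(F_h)+o(1)|F_h|^2$, uniformly. The volume element is $h(1+O(h))\,\E\,ds$. Therefore
\[
\lim_{h\to0}\frac{E_h(u_h)}{e_h}=\frac12\int_{-1/2}^{1/2}s^2\,ds\int_\Om\mathcal Q_3(\dot\Pi_V+d_0\otimes\n)=\mathcal I(V).\qedhere
\]
\end{proof}

\end{document}
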